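\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmJM}{Theorem (Joye--Merkli)}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the adiabatic Wigner--Weisskopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joye and Merkli determined the radiative decay of a slowly driven $d$-level atom up to an error $O(\ve+\lambda^2+\lambda^4/\ve)$, where $\ve$ is the adiabatic parameter and $\lambda$ is the coupling constant. We give a short, elementary proof of their theorem under weaker hypotheses. We insert an explicit trial function into the exact equation and bound the error by conservation of probability. The same estimate shows that the term $\lambda^4/\ve$ can be dropped when the decay rates are positive. An example shows that it cannot be dropped in general.
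\end{abstract}

\section{The model and the known result}

Inner products are linear in the second argument. Fix $T>0$. For $t\in[0,T]$ let $\phi_1(t),\dots,\phi_d(t)$ be an orthonormal basis of $\C^d$ (the excited states of the atom), with energies $\alpha_j(t)\in\R$ and coupling amplitudes $v_j(t)\in\C$. Put
\[
A(t)=\sum_j\alpha_j(t)\,|\phi_j(t)\rangle\langle\phi_j(t)|,\qquad
w(t)=\sum_jv_j(t)\phi_j(t).
\]
The field has a real dispersion relation $\omega(k)$, a form factor $g\in L^2(\R^3)$, and correlation function $\gamma(x)=\ip{g}{e^{-ix\omega}g}$. In the single-excitation sector $\C^d\oplus L^2(\R^3)$, with no photon present initially, the Schr\"odinger equation is
\begin{equation}\label{eq:S}
i\ve z'=Az+\lambda\ip{g}{f}\,w,\qquad
i\ve f'=\omega f+\lambda\ip{w}{z}\,g,\qquad f(0)=0.
\end{equation}
The second equation is understood in integrated form. In the variables $(z,e^{it\omega/\ve}f)$ the system is a linear ODE with bounded continuous coefficients, so it has a unique solution.

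Our only hypothesis is the following.

\begin{quote}
\textbf{(H)} On $[0,T]$, the $\phi_j$ are $C^2$, the $\alpha_j$ and $v_j$ are $C^1$, and $\alpha_j(t)\ne\alpha_\ell(t)$ for $j\neq\ell$. Moreover $\int_0^\infty(1+x)^2|\gamma(x)|\,dx<\infty$.
\end{quote}

Define
\[
\Gamma(\alpha)=\int_0^\infty e^{i\alpha x}\gamma(x)\,dx,\qquad
\kappa_j=|v_j|^2\,\Gamma(\alpha_j),\qquad
\xi_j(t)=i\int_0^t\ip{\phi_j}{\phi_j'}\,ds\in\R .
\]
Then $\beta_j=\Re\kappa_j$, $\widetilde\alpha_j=\Im\kappa_j$ and $\xi_j$ are the decay rate, the level shift and the Berry phase of \cite{JM}. Finally, set
\[
a_j(t)=\exp\Big(-\frac1\ve\int_0^t(i\alpha_j+\lambda^2\kappa_j)\,ds\Big)
=e^{-\frac i\ve\int_0^t(\alpha_j+\lambda^2\widetilde\alpha_j)\,ds}\,
e^{-\frac{\lambda^2}{\ve}\int_0^t\beta_j\,ds},
\qquad \psi_j=e^{i\xi_j}\phi_j,
\]
and write $z_j(0)=\ip{\phi_j(0)}{z(0)}$.

The time-independent model goes back to Weisskopf and Wigner \cite{WW} and was analysed rigorously by Davies \cite{D}. Davies and Spohn \cite{DS} treated related slowly driven systems in the regime $\lambda^2=\ve$. Adiabatic theorems for resonances in other settings are proved in \cite{AF,EH}. For \eqref{eq:S}, the best result I know is the main theorem of \cite{JM}, Theorem 2.1 there.

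\begin{thmJM}
Suppose that the data are smooth on $[0,\infty)$ and that the positive levels $\alpha_j$ are separated by a gap $\Delta_0>0$. Suppose that $\gamma$, $x^2\gamma$ and $\gamma'$ are integrable, that $|\gamma(x)|\le C_\gamma(1+|x|)^{-m}$ for some $m>2$, and that $4\lambda^2\|v\|_\infty^2\|\gamma\|_{L^1}<\Delta_0$. Then, for $|z(0)|=1$ and $0<\ve\le1$,
\begin{equation}\label{eq:JM}
\sup_{0\le t\le1}\Big|z(t)-\sum_{j=1}^dz_j(0)\,a_j(t)\,\psi_j(t)\Big|
\le C\Big(\ve+\lambda^2+\frac{\lambda^4}{\ve}\Big),
\end{equation}
with $C$ independent of $\ve$ and $\lambda$.
\end{thmJM}

The only proof I know is the original one. It first replaces the exact equation for $z$, which has a memory term, by a time-local equation \cite[Propositions 3.1 and 3.2]{JM}. As the authors point out, the new equation does not in general generate contractions, and its generator depends singularly on $\ve$. They therefore develop perturbation theory for this non-self-adjoint generator, with bounds on two time derivatives of its spectral projections \cite[Lemma 3.3]{JM}. They then bound its propagator and prove an adiabatic theorem for it \cite[Proposition 3.4]{JM}. Finally they compare the perturbed and unperturbed Kato intertwiners.

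\section{What is new}

Throughout,
\[
\delta=\ve+\lambda^2 ,
\]
and $C$ denotes constants that may depend on $T$ and on the data in (H), but not on $\ve$, $\lambda$ or any time variable.

\begin{theorem}\label{thm:main}
Assume \textup{(H)} and let $z(0)=\phi_j(0)$. Then $|a_j|\le1$, and for all $\ve>0$ and $\lambda\in\R$,
\begin{equation}\label{eq:main}
\sup_{0\le t\le T}|z(t)-a_j(t)\psi_j(t)|
\le C\Big(\delta+\frac{\delta^2}{\ve}\int_0^T|a_j(s)|\,ds\Big).
\end{equation}
\end{theorem}

\noindent\textbf{This contains the Joye--Merkli theorem.} Their hypotheses imply (H) with $T=1$. The bracket in \eqref{eq:main} is then at most $\delta+\delta^2/\ve=2\ve+3\lambda^2+\lambda^4/\ve$, and \eqref{eq:JM} follows by linearity in $z(0)$.

\medskip
The main contribution is the proof, which is given in full in Section \ref{sec:proof}. It keeps the exact equation, which is stable because probability is conserved. The memory term is approximated only on one explicit function, where this is a matter of calculus. None of the intermediate results of \cite{JM} listed above is needed, and no adiabatic theorem is quoted.

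Theorem \ref{thm:main} is also stronger than \eqref{eq:JM}. It needs no smallness of $\lambda$, no condition on $\gamma'$, and no pointwise decay rate for $\gamma$. The factor $\int|a_j|$ removes the term $\lambda^4/\ve$ when $\beta_j>0$. Section \ref{sec:more} draws this consequence and also recovers the results of \cite{JM} on the time-independent atom and on the emitted photon.

The tools are classical. Estimating the residual of an approximate solution is a standard method in adiabatic theory; see for example Hagedorn and Joye \cite{HJ}. The corrector in Step 2 is the usual first-order one, built from the reduced resolvent, which Kato \cite{K} already used. Step 1 is a version of the energy estimate for memory kernels of positive type; compare McLean and Thom\'ee \cite{MT}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We drop the index $j$ from $\alpha_j,\beta_j,\kappa_j,a_j,\psi_j$. The definition of $\xi_j$ gives $\ip{\psi}{\psi'}=0$. By (H), $\Gamma$ is $C^1$, and
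\[
\Re\Gamma(\alpha)=\lim_{\eta\downarrow0}\Re\int_0^\infty e^{(i\alpha-\eta)x}\gamma(x)\,dx
=\lim_{\eta\downarrow0}\int\frac{\eta\,|g(k)|^2}{\eta^2+(\omega(k)-\alpha)^2}\,dk\ge0 .
\]
Hence $\beta\geq 0$, so $|a|$ is nonincreasing and $|a|\le1$.

\subsection*{Step 1. Conservation of probability}

For $y\in C^1([0,T];\C^d)$, define the field emitted by $y$ and the residual of $y$:
\begin{align*}
(Fy)(t)&=-\frac{i\lambda}{\ve}\int_0^t\ip{w}{y}(s)\,e^{-i(t-s)\omega/\ve}g\,ds,\\
Ly&=i\ve y'-Ay-\lambda\ip{g}{Fy}\,w
=i\ve y'-Ay+i\lambda^2w\int_0^{t/\ve}\gamma(x)\,\ip{w}{y}(t-\ve x)\,dx .
\end{align*}
Equation \eqref{eq:S} says that $f=Fz$ and $Lz=0$. We claim that, for every such $y$,
\begin{equation}\label{eq:stab}
N(t):=\big(|y(t)|^2+\|Fy(t)\|^2\big)^{1/2}\le|y(0)|+\frac1\ve\int_0^t|Ly|\,ds .
\end{equation}
Indeed, $A$ is Hermitian, and $e^{it\omega/\ve}Fy$ has derivative $-\frac{i\lambda}\ve\ip wy e^{it\omega/\ve}g$. Therefore
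\begin{align*}
\ve\,\tfrac{d}{dt}|y|^2&=2\Im\ip{y}{Ly}+2\lambda\Im\big(\ip{y}{w}\ip{g}{Fy}\big),\\
\ve\,\tfrac{d}{dt}\|Fy\|^2&=2\lambda\Im\big(\ip{w}{y}\ip{Fy}{g}\big).
\end{align*}
The two products in parentheses are complex conjugates, so adding gives $\ve(N^2)'\le2N|Ly|$. Thus $\ve\frac{d}{dt}(N^2+\eta)^{1/2}\le|Ly|$ for every $\eta>0$. Integrating and letting $\eta\downarrow0$ proves \eqref{eq:stab}.

\subsection*{Step 2. A trial function}

Let $c=\ip{w}{\psi}$. Then $|c|=|v_j|$, so $\kappa=|c|^2\Gamma(\alpha)$. Together with $\ip\psi{\psi'}=0$, this shows that the vector
\[
b=i\ve\psi'+i\lambda^2\big(\Gamma(\alpha)\,c\,w-\kappa\psi\big)
\]
is orthogonal to $\psi$. Hence
\[
q=\sum_{\ell\ne j}\frac{\ip{\phi_\ell}{b}}{\alpha_\ell-\alpha}\,\phi_\ell
\qquad\text{solves}\qquad(A-\alpha)q=b .
\]
By (H), $q=\ve q_1+\lambda^2q_2$ with $C^1$ functions $q_1,q_2$ that do not depend on $\ve$ or $\lambda$. So $|q|+|q'|\le C\delta$. Set
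\[
u=a\,(\psi+q),\qquad h=\ip{w}{u}.
\]
Since $i\ve a'=(\alpha-i\lambda^2\kappa)a$, we have
\[
i\ve u'-Au=a\big[i\ve\psi'-i\lambda^2\kappa\psi-b\big]+ia(\ve q'-\lambda^2\kappa q).
\]
The square bracket equals $-i\lambda^2\Gamma(\alpha)\,c\,w$. Consequently
\begin{equation}\label{eq:res}
Lu=ia(\ve q'-\lambda^2\kappa q)
+i\lambda^2w\Big[\int_0^{t/\ve}\gamma(x)\,h(t-\ve x)\,dx
-\int_0^\infty\gamma(x)\,e^{i\alpha(t)x}a(t)c(t)\,dx\Big].
\end{equation}

\subsection*{Step 3. The residual is small}

The two integrands in \eqref{eq:res} nearly agree: for $0\le x\le t/\ve$,
\begin{equation}\label{eq:delay}
\big|h(t-\ve x)-e^{i\alpha(t)x}a(t)c(t)\big|\le C\delta\,(1+x)^2\,|a(t-\ve x)| .
\end{equation}
To see this, note that $|h-ac|=|a\ip wq|\le C\delta|a|$, so we may replace $h$ by $ac$. For $0\le\sigma\le x$ and $s=t-\ve\sigma$,
\begin{equation}\label{eq:der}
\frac{d}{d\sigma}\Big[e^{-i\alpha(t)\sigma}a(s)c(s)\Big]
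=e^{-i\alpha(t)\sigma}a(s)\Big[\big(i\alpha(s)-i\alpha(t)+\lambda^2\kappa(s)\big)c(s)-\ve c'(s)\Big].
\end{equation}
Here $|\alpha(s)-\alpha(t)|\le C\ve x$ and $|a(s)|\le|a(t-\ve x)|$. So the right side has modulus at most $C\delta(1+x)|a(t-\ve x)|$. Integrating over $\sigma\in[0,x]$ gives \eqref{eq:delay}.

From \eqref{eq:res}, \eqref{eq:delay} and $\lambda^2\le\delta$ we obtain
\[
|Lu(t)|\le C\delta^2|a(t)|
+C\delta^2\int_0^{t/\ve}(1+x)^2|\gamma(x)|\,|a(t-\ve x)|\,dx
+C\delta\int_{t/\ve}^\infty|\gamma(x)|\,dx .
\]
Integrate over $t\in[0,T]$, doing the $t$-integrals first. In the second term, $\int_{\ve x}^T|a(t-\ve x)|\,dt\le\int_0^T|a|\,dt$. In the third, $t$ ranges over an interval of length at most $\ve x$. By (H),
\[
\int_0^T|Lu|\,dt\le C\delta^2\int_0^T|a|\,dt+C\delta\ve .
\]
Now apply \eqref{eq:stab} to $y=u-z$, for which $Ly=Lu$ and $y(0)=q(0)$. For all $t\in[0,T]$,
\begin{equation}\label{eq:full}
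|z(t)-u(t)|+\|f(t)-Fu(t)\|\le C\Big(\delta+\frac{\delta^2}{\ve}\int_0^T|a|\,ds\Big).
\end{equation}
Since $|u-a\psi|=|aq|\le C\delta$, this proves Theorem \ref{thm:main}, and with it the Joye--Merkli theorem. \qed

\section{Further consequences}\label{sec:more}

Nothing in this section is needed for the main theorem.

\subsection{Positive decay rates}

\begin{corollary}\label{cor:pos}
Assume \textup{(H)} and $|z(0)|=1$. Suppose that $\beta_j\ge\beta_*>0$ on $[0,T]$ for each $j$ with $z_j(0)\ne0$.
\begin{enumerate}
\item[(a)] For all $\ve>0$ and $\lambda\in\R$,
\[
\sup_{0\le t\le T}\Big|z(t)-\sum_jz_j(0)a_j(t)\psi_j(t)\Big|\le C(\ve+\lambda^2).
\]
\item[(b)] If $\alpha_j,\phi_j,v_j$ are constant in time for all $j$, then the solution with $\ve=1$ satisfies
\[
\sup_{\tau\ge0}\Big|z(\tau)-\sum_jz_j(0)\,e^{-(i\alpha_j+\lambda^2\kappa_j)\tau}\phi_j\Big|\le C\lambda^2 .
\]
In this case the condition on $\gamma$ can be weakened to $\int_0^\infty(1+x)|\gamma(x)|\,dx<\infty$.
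\end{enumerate}
\end{corollary}

\begin{proof}
(a) We have $|a_j(s)|\le e^{-\beta_*\lambda^2s/\ve}$. Hence $(\ve+\lambda^2)\int_0^T|a_j|\,ds\le\ve T+\ve/\beta_*$, and the right sides of \eqref{eq:main} and \eqref{eq:full} are at most $C\delta$. Conclude by linearity.

(b) The function $t\mapsto z(t/\ve)$ is the atomic part of the solution with parameter $\ve$. Given $\tau$, apply (a) with $T=1$ at $t=\ve\tau$, and let $\ve\downarrow0$. Since $\alpha(s)-\alpha(t)=0$ in \eqref{eq:der}, the factor $(1+x)^2$ can be replaced by $1+x$ throughout Step 3.
\end{proof}

Part (a) holds with no relation between $\ve$ and $\lambda$, whereas \eqref{eq:JM} is informative only for $\lambda^4\ll\ve$. Part (b) is \cite[Corollary 2.3]{JM}, with the positivity assumption that its proof there uses.

\subsection{The term $\lambda^4/\ve$ is needed in general}

Take $d=1$, $\alpha_1=v_1=\phi_1=1$, $z(0)=1$ and $\omega(k)=|k|$. Let $g\ne0$ be smooth and supported in $2\le|k|\le3$. Then $\gamma$ is a Schwartz function, so the hypotheses of \cite{JM} hold for small $\lambda$. For $E<2$ put
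\[
\Sigma(E)=\int\frac{|g(k)|^2}{E-|k|}\,dk .
\]
Then $\Gamma(1)=i\Sigma(1)$, so $\beta_1=0$ and $a_1(t)=e^{-i(1+\lambda^2\Sigma(1))t/\ve}$. By the implicit function theorem, for small $\lambda$ the equation $E=1+\lambda^2\Sigma(E)$ has a solution
\[
E=1+\lambda^2\Sigma(1)+\mu\lambda^4+O(\lambda^6),\qquad \mu=\Sigma(1)\Sigma'(1)>0 .
\]
The self-adjoint generator of \eqref{eq:S} has the eigenvector $(1,\lambda g/(E-\omega))$ with eigenvalue $E$. Thus the spectral measure of the initial state $(1,0)$ has mass $1-O(\lambda^2)$ at $E$, and $z(t)=e^{-iEt/\ve}+O(\lambda^2)$ uniformly in $t$ and $\ve$. For $\ve=\lambda^3$ and $\lambda\downarrow0$ this gives
\[
|z(1)-a_1(1)|=\mu\lambda+O(\lambda^2).
\]
Here $\lambda=\lambda^4/\ve$, while $\ve+\lambda^2=O(\lambda^2)$. So the last term of \eqref{eq:JM} cannot be omitted, and the positivity assumption cannot be omitted from either part of Corollary \ref{cor:pos}.

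\subsection{The emitted photon}

Let $B:\R^3\to\C$ be such that $B|g|^2\in L^1(\R^3)$ and $\gamma_B(x)=\int B|g|^2e^{-ix\omega}\,dk$ belongs to $L^1(\R)$. Constants may now depend on $B$. Put
\[
r=\frac{\lambda^2}{\ve},\qquad \rho_B(\alpha)=\int_\R e^{i\alpha x}\gamma_B(x)\,dx .
\]
For $B=1$ this gives $\rho_1=2\Re\Gamma$.

\begin{proposition}\label{prop:photon}
Assume \textup{(H)}, $z(0)=\phi_j(0)$, and $\beta_j\ge\beta_*>0$ on $[0,T]$. Fix $t\in(0,T]$ and let $\ve,\lambda\to0$. If $B$ is bounded, or if $\lambda^6/\ve\to0$, then
\begin{equation}\label{eq:photon}
\int B\,|f(t)|^2\,dk=r\int_0^t|v_j(s)|^2\,e^{-2r\int_0^s\beta_j}\,\rho_B(\alpha_j(s))\,ds+o(1).
\end{equation}
If in addition $r\to\infty$, both sides tend to $\rho_B(\alpha_j(0))/\rho_1(\alpha_j(0))$.
\end{proposition}

For fixed $r$ we have $\lambda^6/\ve=r\lambda^4\to0$, and \eqref{eq:photon} is \cite[Theorem 2.4(B)]{JM}. The last assertion is \cite[Theorem 2.4(A)]{JM}, with the condition $\lambda^3/\ve\to0$ weakened to $\lambda^6/\ve\to0$, and removed for bounded $B$.

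\begin{proof}
We use the notation of Section \ref{sec:proof} and assume $\delta\le1$. Then $|h|\le C|a|$ and $r\int_0^T|a|^2\,ds\le1/(2\beta_*)$. As in Corollary \ref{cor:pos}, the right side of \eqref{eq:full} is at most $C\delta$. By Fubini's theorem, $\int B|Fy(t)|^2dk=Q(\ip wy,\ip wy)$, where
\[
Q(h_1,h_2)=\frac r\ve\int_0^t\!\!\int_0^t\gamma_B\Big(\frac{s-s'}\ve\Big)\,\overline{h_1(s)}\,h_2(s')\,ds'\,ds .
\]
Young's inequality gives $|Q(h_1,h_2)|\le r\|\gamma_B\|_{L^1}\|h_1\|_{L^2(0,t)}\|h_2\|_{L^2(0,t)}$.

We first replace $f=Fz$ by $Fu$ in \eqref{eq:photon}. If $B$ is bounded, the error is $O(\delta)$, by \eqref{eq:full} and the bound $\|f\|\le1$ from \eqref{eq:stab}. In general $|\ip wz-h|\le C\delta$, so the error is $O(\sqrt r\,\delta+r\delta^2)$. This tends to zero when $\lambda^6/\ve\to0$, because $r\delta^2\le2\ve\lambda^2+2\lambda^6/\ve$.

It remains to evaluate $Q(h,h)$. The region $s'\le s$ contributes
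\[
Q_+=r\int_0^t\!\!\int_0^{s/\ve}\gamma_B(x)\,\overline{h(s)}\,h(s-\ve x)\,dx\,ds .
\]
Let $M(x)=\min\{1,\delta(1+x)^2\}$. Using \eqref{eq:delay} at $x$ and at $0$, together with $|h|\le C|a|$, we get
\begin{equation}\label{eq:prod}
\Big|\overline{h(s)}\,h(s-\ve x)-e^{i\alpha(s)x}|a(s)c(s)|^2\Big|\le CM(x)\,|a(s-\ve x)|^2 .
\end{equation}
To extend the $x$-integral to infinity, we use $r\int_0^{\min\{t,\ve x\}}|ac|^2\,ds\le C\min\{1,\lambda^2x\}\le CM(x)$. Thus
\[
\Big|Q_+-r\int_0^t|a(s)c(s)|^2\int_0^\infty e^{i\alpha(s)x}\gamma_B(x)\,dx\,ds\Big|
\le C\int_0^\infty M(x)|\gamma_B(x)|\,dx ,
\]
which tends to zero by dominated convergence. In the region $s'>s$, exchange $s$ and $s'$ and use the complex conjugate of \eqref{eq:prod}. This gives the same expression with $\int_{-\infty}^0$ in place of $\int_0^\infty$. Adding the two proves \eqref{eq:photon}.

Finally, $r|v_j|^2|a|^2\rho_1(\alpha)=2r\beta|a|^2=-(|a|^2)'$. So the main term in \eqref{eq:photon} is the integral over $[0,t]$ of the continuous function $\rho_B(\alpha(s))/\rho_1(\alpha(s))$ against the positive measure $-(|a|^2)'\,ds$. Since $|a(0)|=1$ and $|a(s)|^2\le e^{-2r\beta_*s}$, this measure converges weakly to the unit mass at $s=0$ as $r\to\infty$.
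\end{proof}

\begin{thebibliography}{9}

\bibitem{AF} W.~K. Abou Salem and J. Fr\"ohlich, \emph{Adiabatic theorems for quantum resonances}, Commun. Math. Phys. \textbf{273} (2007), 651--675. arXiv:math-ph/0607054.

\bibitem{D} E.~B. Davies, \emph{Dynamics of a multilevel Wigner--Weisskopf atom}, J. Math. Phys. \textbf{15} (1974), 2036--2041.

\bibitem{DS} E.~B. Davies and H. Spohn, \emph{Open quantum systems with time-dependent Hamiltonians and their linear response}, J. Stat. Phys. \textbf{19} (1978), 511--523.

\bibitem{EH} A. Elgart and G.~A. Hagedorn, \emph{An adiabatic theorem for resonances}, Comm. Pure Appl. Math. \textbf{64} (2011), 1029--1058. arXiv:1002.1741.

\bibitem{HJ} G.~A. Hagedorn and A. Joye, \emph{Elementary exponential error estimates for the adiabatic approximation}, J. Math. Anal. Appl. \textbf{267} (2002), 235--246.

\bibitem{JM} A. Joye and M. Merkli, \emph{The adiabatic Wigner--Weisskopf model}, J. Stat. Phys. \textbf{190} (2023). arXiv:2210.15725. Statements and numbering refer to the arXiv version of October 2022.

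\bibitem{K} T. Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan \textbf{5} (1950), 435--439.

\bibitem{MT} W. McLean and V. Thom\'ee, \emph{Numerical solution of an evolution equation with a positive-type memory term}, J. Austral. Math. Soc. Ser. B \textbf{35} (1993), 23--70.

\bibitem{WW} V. Weisskopf and E. Wigner, \emph{Berechnung der nat\"urlichen Linienbreite auf Grund der Diracschen Lichttheorie}, Z. Phys. \textbf{63} (1930), 54--73.

\end{thebibliography}
\end{document}
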